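\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ex}{ex}

\title{Grids in algebraic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over an algebraically closed field of any characteristic, every subvariety of codimension $r$ in a product of $d$ varieties of dimension $m$ contains a copy of $K^{(d)}_{s_1,\ldots,s_d}$ as soon as
$$(m-1)(s_1+\ldots+s_d-d)\geq r(s_1\cdots s_d-1).$$
Up to rounding, this is the threshold of the probabilistic deletion method. The result determines the best exponent that such varieties can give for the Erd\H{o}s box problem in every dimension, and for $K_{s,s}$ for every odd $s$. In particular, the analogues for these varieties of the conjectures of K\H{o}v\'ari, S\'os and Tur\'an and of Mubayi are false.
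\end{abstract}

\section{Introduction}

Fix integers $d\geq 2$ and $2\leq s_1\leq\ldots\leq s_d$. We write $K^{(d)}_{s_1,\ldots,s_d}$ for the complete $d$-partite $d$-uniform hypergraph with these part sizes, and $\ex_d(n,K^{(d)}_{s_1,\ldots,s_d})$ for its Tur\'an number. Put
$$\rho=\frac{s_1\cdots s_d-1}{s_1+\ldots+s_d-d}\qquad\text{and}\qquad S=s_1\cdots s_{d-1}.$$
The deletion method and a theorem of Erd\H{o}s \cite{Erd64}, which for $d=2$ is due to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}, give
\begin{equation}\label{bounds}
\Omega\left(n^{d-1/\rho}\right)\leq \ex_d(n,K^{(d)}_{s_1,\ldots,s_d})\leq O\left(n^{d-1/S}\right).
\end{equation}
Mubayi \cite{Mub02} conjectured that the upper bound is always the truth, extending the classical conjecture for graphs.

Algebraic constructions confirm this when $s_d$ is very large. For graphs, a factorial threshold comes from the norm graphs of \cite{ARS99,KRS96}, and an exponential one from Bukh's refinement \cite{Buk21} of his random algebraic method \cite{Buk15}. For hypergraphs, Ma, Yuan and Zhang \cite{MYZ18} proved that a threshold exists. The norm hypergraphs of Pohoata and Zakharov \cite{PZ21} show that $s_d>((d-1)(S-1))!$ suffices, and Chen, Liu, Yang and Ye \cite{CLYY25} lowered this to $9^{(1+o(1))S}$.

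In all these cases $\rho$ is already very close to $S$. The two sides of \eqref{bounds} are far apart when the parts have equal size: for $K_{s,s}$ we have $\rho=(s+1)/2$ and $S=s$, and for the \emph{box} $K^{(d)}_{2,\ldots,2}$ we have $\rho=(2^d-1)/d$ and $S=2^{d-1}$. Beyond the $4$-cycle, the conjecture is known on the diagonal only for $K_{3,3}$, by Brown \cite{Bro66}, and for the three-dimensional box, by a recent result of Menezes \cite{Men26a}. Menezes \cite{Men26b} also obtained the exponent $4-1/5$ for the four-dimensional box. For $d\geq5$, the best exponent is that of Conlon, Pohoata and Zakharov \cite{CPZ21}.

\begin{theorem}[\cite{CPZ21}]\label{CPZ}
For every $d\geq2$,
$$\ex_d(n,K^{(d)}_{2,\ldots,2})=\Omega\left(n^{d-1/\lceil (2^d-1)/d\rceil}\right).$$
\end{theorem}

The hypergraphs behind Theorem \ref{CPZ} are defined by generic multilinear maps, and they improve on the deletion method only by rounding $\rho$ up. It is natural to ask whether more carefully chosen varieties could do better. Chen, Xu and Ye \cite{CXY26} found an obstruction to improving Theorem \ref{CPZ} with multilinear maps. For graphs, Blagojevi\'c, Bukh and Karasev \cite{BBK13} used equivariant topology to find large grids in hypersurfaces of $\mathbb R^s\times\mathbb R^s$, and Bukh and Jiang \cite{BJ18} studied grid-free complex hypersurfaces. These results concern either a special kind of equation or the dimension that corresponds to the upper bound in \eqref{bounds}.

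Here we treat arbitrary varieties over an algebraically closed field $\K$. An \emph{algebraic hypergraph of type $(m,r)$} consists of irreducible varieties $X_1,\ldots,X_d$ of dimension $m\geq1$ and a nonempty constructible set $E\subset X_1\times\ldots\times X_d$ of dimension $dm-r$. There is no restriction on degrees, singularities or characteristic, and $E$ may be obtained by deleting any proper subvariety from a variety. A \emph{grid} in $E$ is a product $A_1\times\ldots\times A_d\subset E$ with $|A_i|=s_i$ for all $i$.

Suppose that $\K=\overline{\F}_p$, and let $q$ run over the powers of a suitable power of $p$. By the Lang--Weil estimate, the $\F_q$-points of $E$ form a hypergraph with $n=\Theta(q^m)$ vertices and $\Theta(n^{d-r/m})$ edges. All these finite hypergraphs are grid-free if and only if $E$ is. The lower and upper bounds in \eqref{bounds} therefore correspond to $m/r=\rho$ and $m/r=S$. Our main result is that grids appear almost immediately after the first of these values.

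\begin{theorem}\label{main}
If $m\geq r\rho+1$, then every algebraic hypergraph of type $(m,r)$ contains a grid.
\end{theorem}

Let $\alpha(s_1,\ldots,s_d)$ be the supremum of $m/r$ over all grid-free algebraic hypergraphs over $\K$. Thus $d-1/\alpha$ is the best exponent that they can give.

\begin{theorem}\label{exponent}
We always have $\rho\leq\alpha(s_1,\ldots,s_d)\leq\lceil\rho\rceil$. Moreover, for every $d\geq2$ and every odd $s\geq3$,
$$\alpha(2,\ldots,2)=\left\lceil\frac{2^d-1}{d}\right\rceil\qquad\text{and}\qquad\alpha(s,s)=\frac{s+1}{2}.$$
\end{theorem}

So Theorem \ref{CPZ} is optimal among all algebraic hypergraphs, in every dimension and every characteristic. For $K_{s,s}$ with $s$ odd, they do not improve the exponent of the deletion method at all. In general, they can reach the exponent in Mubayi's conjecture only if $\rho>S-1$, that is, only if
$$s_d>(S-1)(s_1+\ldots+s_{d-1}-d)+1.$$

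We stress that these results do not bound the Tur\'an number itself, and Mubayi's conjecture remains open. The hypothesis on the field cannot be dropped: the constructions of Brown and Menezes, which rely on equations that have no solutions in $\F_q$, exceed $\alpha$. Theorem \ref{exponent} shows that such an arithmetic input is necessary for any algebraic construction that goes beyond $\lceil\rho\rceil$.

\section{Grids in varieties}

Fix one edge of $E$. The grids through it are described by $r(s_1\cdots s_d-1)$ equations in $m(s_1+\ldots+s_d-d)$ unknowns, and Theorem \ref{main} says that one spare unknown per vertex guarantees a solution. A dimension count does not prove this, because the equations have large families of degenerate solutions in which two vertices coincide. We will instead use a cohomology class that survives the removal of all degenerate configurations, but dies once the solutions of the equations are removed. The use of cohomological vanishing to limit what a given number of equations can cut out is classical; see Hartshorne \cite{Har68}.

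We prove the main algebraic lemma in Section 2.1 and deduce Theorem \ref{main} in Section 2.2. Section 2.3 contains the matching constructions, and Section 2.4 returns to finite fields and norms.

For an open subset $U$ of a Noetherian affine scheme, we write $H^q(U)=H^q(U,\cO_U)$. As usual, $V(\cdot)$ denotes a zero locus and $D(g)$ the complement of $V(g)$. We need three standard facts.

\begin{lemma}\label{facts}
Let $A$ be a Noetherian ring and let $U\subset\Spec A$ be open.
\begin{enumerate}
\item[(a)] $H^q(\Spec A)=0$ for all $q>0$.
\item[(b)] Suppose that $U$ is the union of open sets $U_1,\ldots,U_n$, and that $H^{q-|T|+1}\left(\bigcap_{i\in T}U_i\right)=0$ for every nonempty $T\subset\{1,\ldots,n\}$. Then $H^q(U)=0$.
\item[(c)] Suppose that $A=A'[[y_1,\ldots,y_m]]$ with $m\geq 1$, and let $Z=V(y_1,\ldots,y_m)=\Spec A'$. There is an exact sequence
$$H^q(U\setminus Z)\longrightarrow\bigoplus_{\beta\in\mathbb Z_{>0}^m}H^{q+1-m}(U\cap Z,\cO_Z)\longrightarrow H^{q+1}(U),$$
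which is compatible with restriction to open subsets of $U$.
\end{enumerate}
\end{lemma}

Part (a) is \cite[Theorem III.3.5]{Har77}, and (b) follows from the spectral sequence of an open cover. Part (c) is a piece of the long exact sequence for cohomology with supports in $Z$; see \cite[\S\S1--2]{Har67}. To identify its middle term, recall that the local cohomology sheaves $\mathcal H^i_Z(\cO)$ are computed by the \v{C}ech complex of $y_1,\ldots,y_m$. They vanish for $i\neq m$, and $\mathcal H^m_Z(\cO)$ is associated with the module $\bigoplus_\beta A'y^{-\beta}$. Every element of this module is killed by a power of $(y_1,\ldots,y_m)$, so inverting an element of $A$ has the same effect on it as inverting the constant term of that element. As a sheaf of abelian groups, $\mathcal H^m_Z(\cO)$ is therefore $\bigoplus_\beta\cO_Z$. Since cohomology on a Noetherian space commutes with direct sums, $H^{q+1}_Z(U,\cO)=H^{q+1-m}(U,\mathcal H^m_Z(\cO))$ has the stated form.

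\subsection{Common zeros away from the diagonals}

We begin with a vanishing statement.

\begin{lemma}\label{vanish}
Let $A$ be a Noetherian ring, and let $\mathfrak b_1,\ldots,\mathfrak b_l$ be ideals generated by $n_1,\ldots,n_l\geq1$ elements respectively. If $U=\Spec A\setminus\bigcup_iV(\mathfrak b_i)$, then $H^q(U)=0$ for all $q>\sum_i(n_i-1)$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being Lemma \ref{facts}(a). Cover $U$ by the sets $U\cap D(b)$, where $b$ runs over the $n_l$ generators of $\mathfrak b_l$. An intersection of $t\geq1$ of these sets is the complement of $V(\mathfrak b_1)\cup\ldots\cup V(\mathfrak b_{l-1})$ in the spectrum of a localization of $A$. Since $t\leq n_l$, we have $q-t+1>\sum_{i<l}(n_i-1)$, so its cohomology in degree $q-t+1$ vanishes. Now apply Lemma \ref{facts}(b).
\end{proof}

Let $W$ be a finite set. For each $v\in W$, take a tuple of variables $a_v=(a_{v,1},\ldots,a_{v,m_v})$ with $m_v\geq1$, and let $R$ be the ring of formal power series over $\K$ in all these variables. Define the ideals
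$$\fa_v=(a_{v,1},\ldots,a_{v,m_v})\qquad\text{and}\qquad\fd_{uv}=(a_{u,1}-a_{v,1},\ldots,a_{u,m_v}-a_{v,m_v}),$$
the second one only for distinct $u,v$ with $m_u=m_v$. Put
$$P=\Spec R\setminus\bigcup_vV(\fa_v),\qquad C=P\setminus\bigcup_{u,v}V(\fd_{uv}),\qquad N=\sum_v(m_v-1).$$
Thus $P$ is the space of configurations in which every $a_v$ is nonzero, and $C$ is the part of it in which they are also distinct.

\begin{lemma}\label{survive}
The restriction map $H^N(P)\to H^N(C)$ is not zero.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $W$ is empty, then the map is the identity of $\K$. Otherwise, choose $w\in W$, and let $R',P',C',N'$ be the objects associated with $W\setminus\{w\}$. Then $R=R'[[a_w]]$ and $N'=N+1-m_w$. Identify $\Spec R'$ with $Z=V(\fa_w)$, and set
$$\widetilde P=\Spec R\setminus\bigcup_{v\neq w}V(\fa_v),\qquad\widetilde C=\widetilde P\setminus\bigcup_{u,v}V(\fd_{uv}),$$
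where the last union includes the pairs that contain $w$. Clearly $\widetilde P\setminus Z=P$, $\widetilde C\setminus Z=C$ and $\widetilde P\cap Z=P'$. We also have $\widetilde C\cap Z=C'$. Indeed, $V(\fd_{vw})\cap Z=V(\fa_v)\cap Z$, and this set is already missing from $P'$.

Applying Lemma \ref{facts}(c) to $\widetilde P$ and $\widetilde C$, we obtain a commutative diagram with exact top row:
$$\begin{array}{ccccc}
H^N(P)&\longrightarrow&\bigoplus_\beta H^{N'}(P')&\longrightarrow&H^{N+1}(\widetilde P)\\[2pt]
\big\downarrow&&\big\downarrow&&\\[2pt]
H^N(C)&\longrightarrow&\bigoplus_\beta H^{N'}(C').&&
\end{array}$$
Since $N+1>N'$, Lemma \ref{vanish} gives $H^{N+1}(\widetilde P)=0$. The first map in the top row is therefore onto. The right vertical map is not zero by induction, and hence neither is the left one.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
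Let $g_1,\ldots,g_e\in R$, and let $S_1,\ldots,S_e$ be nonempty subsets of $W$ such that $g_i\in\fa_v$ whenever $v\in S_i$. Suppose that
\begin{equation}\label{hall}
|\{i:S_i\subset J\}|\leq\sum_{v\in J}(m_v-1)\qquad\text{for every }J\subset W.
\end{equation}
Then some prime ideal of $R$ contains all the $g_i$, but none of the ideals $\fa_v$ and $\fd_{uv}$.
\end{lemma}

\begin{proof}
Let $U=\bigcup_i(P\cap D(g_i))$. We claim that $H^N(U)=0$. Fix a nonempty $T\subset\{1,\ldots,e\}$, and put $g=\prod_{i\in T}g_i$ and $J=\bigcup_{i\in T}S_i$. For $v\in J$ we have $g\in\fa_v$, so $D(g)$ does not meet $V(\fa_v)$. Hence
$$\bigcap_{i\in T}(P\cap D(g_i))=\Spec R[1/g]\setminus\bigcup_{v\notin J}V(\fa_v).$$
By Lemma \ref{vanish}, the cohomology of this set vanishes in all degrees greater than $\sum_{v\notin J}(m_v-1)$. By \eqref{hall}, this number is at most $N-|T|$. The claim now follows from Lemma \ref{facts}(b).

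If there were no prime ideal as in the statement, then we would have $C\subset U\subset P$. The restriction map $H^N(P)\to H^N(C)$ would factor through $H^N(U)=0$, contradicting Lemma \ref{survive}.
\end{proof}

\subsection{Finding the grid}

The argument applies to more than complete hypergraphs. Let $H$ be a nonempty $d$-partite $d$-uniform hypergraph with no isolated vertices, on the vertex set $W=W_1\cup\ldots\cup W_d$. Let $\Delta$ be the family of all nonempty subsets of edges of $H$, and define
$$\lambda(H)=\max_{\emptyset\neq J\subset W}\frac{|\{I\in\Delta:I\subset J\}|}{|J|}\geq1.$$
Form $H^+$ by adding one new vertex, called a root, to each part. The edges of $H^+$ are the sets obtained by completing a member of $\Delta\cup\{\emptyset\}$ with the roots of the parts that it misses. In particular, $H\subset H^+$. A copy of $H^+$ in a subset of $X_1\times\ldots\times X_d$ is required to send the $i$-th part injectively into $X_i$.

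\begin{lemma}\label{local}
For $i=1,\ldots,d$, let $x_i$ be a smooth point of an irreducible variety $X_i$ of dimension $m_i\geq r\lambda(H)+1$. Let $f_1,\ldots,f_r$ be regular functions on an open neighborhood $\Omega$ of $x=(x_1,\ldots,x_d)$ which vanish at $x$. Then their common zero set in $\Omega$ contains a copy of $H^+$ with roots $x_1,\ldots,x_d$.
\end{lemma}

\begin{proof}
Choose a tuple $y_i$ of $m_i$ local parameters at $x_i$, and expand each $f_l$ as a power series $F_l(y_1,\ldots,y_d)$. These series have no constant term. Set $m_v=m_i$ for $v\in W_i$, and form the ring $R$ of Section 2.1.

For $I\in\Delta\cup\{\emptyset\}$, define $F_l[I]\in R$ by substituting $y_i=a_v$ if $I\cap W_i=\{v\}$, and $y_i=0$ if $I\cap W_i=\emptyset$. For $I\in\Delta$, consider the iterated difference
$$g_{l,I}=\sum_{I'\subset I}(-1)^{|I\setminus I'|}F_l[I'].$$
If $v\in I$ and we set $a_v=0$, then the terms cancel in pairs. Thus $g_{l,I}\in\fa_v$ for every $v\in I$. For any $J\subset W$, the number of pairs $(l,I)$ with $I\subset J$ is at most
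$$r\lambda(H)|J|\leq\sum_{v\in J}(m_v-1).$$
Lemma \ref{key} therefore gives a prime ideal $\fp$ which contains all the $g_{l,I}$ and none of the $\fa_v$ and $\fd_{uv}$. Since $F_l[\emptyset]=0$, M\"obius inversion gives $F_l[I]=\sum_{\emptyset\neq I'\subset I}g_{l,I'}\in\fp$.

Let $L$ be the fraction field of $R/\fp$. For $v\in W_i$, the homomorphism
$$\cO_{X_i,x_i}\longrightarrow\K[[a_v]]\longrightarrow L$$
defines an $L$-point $\xi_v$ of $X_i$, at which the local parameters take the values $a_v \bmod\fp$. By the choice of $\fp$, the points $\xi_v$ with $v\in W_i$ differ from each other and from $x_i$.

Now complete any $I\in\Delta$ to an edge of $H^+$. The corresponding tuple of points $\xi_v$ and $x_i$ is an $L$-point that factors through the local ring at $x$, so it lies in $\Omega$. The value of $f_l$ at this point is $F_l[I]\bmod\fp=0$. We have thus found a copy of $H^+$ over $L$.

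The copies of $H^+$ with the given roots form a locally closed subscheme of $\prod_iX_i^{W_i}$. It has an $L$-point, so it is nonempty. It is of finite type over the algebraically closed field $\K$, so it has a $\K$-point.
\end{proof}

\begin{theorem}\label{general}
If $m\geq r\lambda(H)+1$, then every algebraic hypergraph of type $(m,r)$ contains a copy of $H^+$.
\end{theorem}

\begin{proof}
Choose an irreducible locally closed set $E'\subset E$ of dimension $dm-r$. Let $X_i'$ be the closure of its projection to $X_i$, and put $m_i=\dim X_i'$. The codimension of $E'$ in $X_1'\times\ldots\times X_d'$ is $r'=r-\sum_i(m-m_i)\geq0$. Since $\lambda(H)\geq1$,
$$m_i-1\geq r\lambda(H)-(r-r')\geq r'\lambda(H).$$
A general point of $E'$ is a smooth point of $E'$, and each of its coordinates is a smooth point of the corresponding $X_i'$. Near such a point, $E'$ is the common zero set of $r'$ regular functions on $X_1'\times\ldots\times X_d'$. Lemma \ref{local} completes the proof.
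\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $H=K^{(d)}_{s_1-1,\ldots,s_d-1}$, so that $H^+=K^{(d)}_{s_1,\ldots,s_d}$. It suffices to check that $\lambda(H)=\rho$. If $J$ has $b_i$ vertices in $W_i$, then the ratio in the definition of $\lambda(H)$ is
$$\frac{(b_1+1)\cdots(b_d+1)-1}{b_1+\ldots+b_d}.$$
Fix $j$, and write $Q=\prod_{i\neq j}(b_i+1)$ and $B=\sum_{i\neq j}b_i$. The ratio equals
$$Q-\frac{Q(B-1)+1}{B+b_j}.$$
Here $Q(B-1)+1\geq0$, since $Q=1$ when $B=0$. So the ratio is nondecreasing in each $b_j$, and its maximum is attained at $J=W$, where it equals $\rho$.
\end{proof}

Theorem \ref{general} also applies to every bipartite graph $H$. In this case $\lambda(H)=1+\gamma$, where $\gamma$ is the maximum of $e(H')/v(H')$ over the nonempty subgraphs $H'$ of $H$. An $H$-free algebraic graph therefore has $m/r\leq\lceil\gamma\rceil+1$, while the deletion method already gives $H$-free graphs with $\Omega(n^{2-1/\gamma})$ edges.

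\subsection{Matching constructions}

The following lemma is the dimension-counting form of the random algebraic constructions in \cite{Buk15,CPZ21}. The saving for parts of size two is the idea behind Theorem \ref{CPZ}. We include the proof because we need grid-freeness over $\K$.

\begin{lemma}\label{construct}
Let $b$ be the number of indices $i$ with $s_i=2$. If $1\leq r\leq m$ and
\begin{equation}\label{room}
m(s_1+\ldots+s_d-d)-b<r(s_1\cdots s_d-1),
\end{equation}
then there is a grid-free algebraic hypergraph of type $(m,r)$.
\end{lemma}

\begin{proof}
Take $X_i=\K^m$. Let $\mathcal P$ be the space of $r$-tuples of polynomials on $(\K^m)^d$ that have degree at most $s_i-1$ in the $i$-th block of variables, for each $i$.

The pairs $(f,x)\in\mathcal P\times(\K^m)^d$ with $f(x)=0$ form an irreducible variety of dimension $\dim\mathcal P+dm-r$. Its fiber over a tuple of $r$ distinct coordinate functions has dimension $dm-r$. Hence it dominates $\mathcal P$, and $\dim V(f)=dm-r$ for general $f$.

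Polynomials of degree at most $s_i-1$ take arbitrary prescribed values on any $s_i$ distinct points. Consequently, vanishing on a given grid imposes $rs_1\cdots s_d$ independent linear conditions on $f\in\mathcal P$. For general $f$, the variety $G_f$ of ordered grids in $V(f)$ is therefore empty or has dimension at most $m\sum_is_i-r\prod_is_i$.

Send an ordered grid to the point formed by the first vertices of its parts. The image $Y$ of $G_f$ is the set of all points that lie in a grid in $V(f)$. If $s_i=2$, then $f$ is affine-linear in the $i$-th block, so the second vertex of the $i$-th part can be moved along the line through the two vertices. These moves can be made independently for different $i$. Every nonempty fiber of $G_f\to Y$ thus has dimension at least $b$, and \eqref{room} gives
$$\dim Y\leq m\sum_is_i-r\prod_is_i-b<dm-r.$$
The constructible set $E=V(f)\setminus Y$ is grid-free and has dimension $dm-r$.
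\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
By Theorem \ref{main}, a grid-free algebraic hypergraph has $m-1<r\rho$. Hence $r\geq1$ and $m\leq\lceil r\rho\rceil\leq r\lceil\rho\rceil$, which proves the upper bound.

Since $\rho>1$, Lemma \ref{construct} applies with $m=\lceil r\rho\rceil-1$ for all large $r$. This gives $\alpha\geq\rho$. In particular, $\alpha=\rho$ whenever $\rho$ is an integer, as it is for $K_{s,s}$ with $s$ odd.

For the box we have $b=d$, and \eqref{room} reads $d(m-1)<r(2^d-1)$. This holds for $r=1$ and $m=\lceil(2^d-1)/d\rceil$.
\end{proof}

\subsection{Finite fields and norms}

Let $f_1,\ldots,f_r$ be polynomials in $d$ blocks of $m$ variables, where $m\geq r\rho+1$. By Lemma \ref{local}, \emph{every} common zero lies in a grid over the algebraic closure. If the coefficients lie in $\F_q$ and there is a common zero, then the zero set contains a grid over $\F_{q^n}$ for all multiples $n$ of some fixed integer. If the coefficients are integers and there is a complex common zero, then there is a grid over some number field. It reduces to a grid over $\F_p$ for all but finitely many of the primes $p$ that split completely in this field, and these primes have positive density. No fixed system of integer equations in this range can therefore be grid-free modulo all large primes.

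Arguments with norms, such as those in \cite{ARS99,KRS96,PZ21}, use an additional piece of information. If a vertex in $\F_{q^k}^{\,l}$ is written as the list of its $k$ Galois conjugates, then distinct vertices differ in every entry of the list. It is then enough to exclude, over $\K$, the \emph{separated} grids in $((\K^l)^k)^d$: those in which any two vertices of the same part differ in each of the $k$ entries.

This can improve the ratio $m/r$ by a factor of at most $k$ over $\lceil\rho\rceil$. To see this, let $(x_1,\ldots,x_d)$ be a common zero of $r$ polynomials on $((\K^l)^k)^d$, and restrict the $i$-th vertex to the $l$-dimensional space
$$\{x_i+(y,\ldots,y):y\in\K^l\}.$$
Every grid in the product of these spaces is separated, and Lemma \ref{local} provides one as soon as $l\geq r\rho+1$. If there are no separated grids, then $m=kl$ must satisfy $m/r\leq k\lceil\rho\rceil$. In particular, a solution of the $d$-dimensional box problem along these lines would need a field extension of degree at least
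$$\frac{2^{d-1}}{\lceil(2^d-1)/d\rceil}=\left(\frac12-o(1)\right)d.$$

\end{document}
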